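\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ce}{\mathscr C^{\mathrm e}}
\newcommand{\Cexp}{\mathscr C^{\mathrm{exp}}}
\newcommand{\Cram}{\mathscr C^{\mathrm{ram}}}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{subsection}

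\begin{document}

\title[Transfer principles with ramified characters]{Motivic integration
and transfer principles with wildly ramified multiplicative characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We enlarge the class of motivic exponential functions by wildly ramified
characters of tori, with no bound on the depth. The larger class is stable
under integration, uniformly in all local fields of large residue
characteristic. Identities and upper bounds for the resulting integrals
transfer between characteristic zero and positive characteristic, and the
excluded primes do not depend on the depth. The main step shows that such an
integral sees a character only through a Lie algebra parameter and through
its values at boundedly many algebraic points.
\end{abstract}

\maketitle

\section{Introduction}

The motivic exponential functions of Cluckers and Loeser \cite{CL2} describe
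integrals over local fields that oscillate through an additive character.
They are stable under integration, and identities between them transfer
between $\QQ_p$ and $\mathbb F_p(\!(t)\!)$ for large $p$. Cluckers, Gordon
and Halupczok \cite{CGH2} showed that upper bounds transfer as well. Many
local integrals also contain a multiplicative character, for example Gauss
and Jacobi sums, twisted Kloosterman integrals and Mellin transforms. We add
such characters to the theory, with no bound on their depth.

Characters of bounded depth can be handled by excluding more primes as the
bound grows. The difficulty is to fix $p$ and let the depth grow. The group
$1+p\ZZ_p$ is procyclic and has a logarithm, while $1+t\mathbb F_p[[t]]$ has
infinite rank and has none, so their characters cannot be matched. What the
two fields share is Postnikov's formula \cite{Po}. For $N<p$, a character of
depth $d$ is given at the elements $1+x$ with $\ord x>d/N$ by an additive
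character, a truncated logarithm and a parameter $\alpha$. Our main result,
Theorem \ref{integration}, says that for any given integral \emph{one fixed}
$N$ suffices for all depths. The integral then equals a bounded sum of values
of the character at algebraic points, with coefficients that are motivic
exponential functions of $\alpha$. No nondegeneracy condition on the phase is
needed.

From this we deduce Theorem \ref{transfer}, which extends the transfer
principles for identities in \cite{CL2} and for bounds in \cite{CGH2}.
Corollary \ref{sums} spells it out for mixed character sums modulo prime
powers in any number of variables. Fourier inversion can often remove the
character from an identity valid for all characters, but it does not do so
for a bound on individual characters.

The closest earlier results are the following. Mellin transforms with respect
to unramified characters were brought into motivic integration in
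\cite{CLNV}. To our knowledge characters of unbounded depth have not been
treated in that setting. Mixed sums modulo $p^m$ in one variable are analyzed
in \cite{CZ,CG}, and stationary phase formulas in several variables are given
in \cite{DF}. Our key Lemma \ref{generic} is a valued version of the
observation, used by Ax \cite{Ax} and Rosenlicht \cite{Ro}, that logarithmic
differentials with $\QQ$-independent coefficients cannot add up to an exact
one. The passage from the integration theorem to the transfer of bounds
follows the Fourier-analytic argument of \cite{CGH2}.

As in the earlier transfer principles, small residue characteristics are
excluded and bounds transfer only up to a constant. For split tori we cover
all characters, up to unramified twists. For other tori we cover the
characters that have a reduced parameter in the sense of Definition
\ref{admissible}, and we do not carry out the reduction of general characters
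to these.

\section{Ramified motivic exponential functions}

\subsection*{Motivic exponential functions}

We use the setting of \cite[\S2]{CGH2}. Fix the ring of integers $\Omega$ of
a number field. Let $\Loc_M$ consist of the non-archimedean local fields $F$
of residue characteristic at least $M$, each with a uniformizer and a
homomorphism $\Omega\to F$. We write $\cO$, $\cM$, $k$ and $q$ for the
valuation ring, its maximal ideal, the residue field and its cardinality. We
increase $M$ whenever needed. Two fields have \emph{the same residue field} if
an isomorphism of their residue fields over $\Omega$ has been fixed.
\emph{Definable} refers to the Denef--Pas language, with sorts $\VF$, $\RF$,
$\ZZ$ and constants from $\Omega[[t]]$.

Let $\psi_0$ be the standard nontrivial character of $k$, also viewed as a
character of $\cO$. Let $\cD_F$ be the set of its extensions to $F$. For a
definable set $X$, the ring $\Ce(X)$ is built from the functions $\beta$,
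$q^\beta$ and $\psi_0(e)$, with $\beta$ and $e$ definable and valued in $\ZZ$
and $\RF$, from the constants $(1-q^i)^{-1}$, and from sums over residue field
variables. It is stable under complex conjugation. The elements of $\Cexp(X)$
are the functions
\[
 x\longmapsto\sum_{y\in k^t}c(x,y)\,\psi(g(x,y)),\qquad \psi\in\cD_F,
\]
with $c\in\Ce(X\times\RF^t)$ and $g$ definable. Integration on $F$, $k$ and
$\ZZ$ uses the Haar measure giving $\cO$ volume $1$ and the counting measures.

Pas \cite{Pas} proved that valued field quantifiers can be eliminated in
henselian fields of residue characteristic zero, and hence in $\Loc_M$ for
large $M$. We use two standard consequences.

\begin{enumerate}
\item[(Q1)] A value of a definable $\VF$-valued function is algebraic over
the field generated by the constants and the $\VF$-coordinates of the
argument. So the function takes boundedly many values when only the $\RF$-
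and $\ZZ$-coordinates vary. Such a family of finite sets is in definable
bijection with a family of subsets of some $\RF^t$
\cite[Theorem 7.2.1]{CL1}.
\item[(Q2)] For finitely many $f\in\Ce(X\times\RF^t)$ there is a definable
$\rho\colon X\to\RF^a\times\ZZ^b$ with the following property. If
$F,F'\in\Loc_M$ have the same residue field, then $\rho(X_F)=\rho(X_{F'})$,
and $f_F(x,\cdot)=f_{F'}(x',\cdot)$ whenever $\rho(x)=\rho(x')$.
\end{enumerate}
In (Q2), $\rho$ lists the $\RF$- and $\ZZ$-coordinates of $x$, together with
$\ord$ and $\ac$ of the polynomials that occur in the defining formulas.

\begin{thm}[{\cite{CGH1}; see \cite[\S2]{CGH2}}]\label{known}
For $c\in\Cexp(S\times V)$, with $V$ a product of sorts, there are
$I\in\Cexp(S)$ and $M$ such that $I(s)=\int_V c(s,v)\,dv$ for all
$F\in\Loc_M$, $\psi\in\cD_F$ and $s\in S_F$ for which the integrand is in
$L^1$.
\end{thm}

\subsection*{Characters and their parameters}

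For a matrix $Z$, let $\nu(Z)$ be the least valuation of its eigenvalues.

\begin{defn}
Fix diagonal tori $\mathbb T_i\subset\GL_{m_i}$ over $\ZZ$ for
$i=1,\dots,r$. A \emph{family of parameters} is a definable set
$\cA\subset\VF^n$, with polynomial equations and polynomial maps over $\ZZ$
that attach to each $a\in\cA_F$ the following data:
\begin{enumerate}
\item tori $T_i\subset\GL_{m_i}$ over $F$, conjugate to $\mathbb T_i$ over
$\bar F$;
\item elements $\alpha_i\in\operatorname{Lie}T_i(F)$ with
$d_i:=-\nu(\alpha_i)>0$.
\end{enumerate}
We put $T=\prod_iT_i$. A definable set \emph{over} $\cA$ is a definable
subset of the product of $\cA$ with some sorts.
\end{defn}

The basic example is $T=\mathbb G_m^r$, with
$a=\alpha\in(\VF\setminus\cO)^r$. For $2\le N<p$ put
$L_N(x)=\sum_{j=1}^{N-1}(-1)^{j-1}x^j/j$ and
\[
 U_N=\{u\in T(F): N\nu(u_i-1)>d_i\text{ for all }i\},\qquad
 \ell_N(u)=\sum_i\tr\bigl(\alpha_iL_N(u_i-1)\bigr).
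\]
Then $U_N$ is an open pro-$p$ subgroup of $T(F)$. The map $\ell_N$ is a
homomorphism from $U_N$ to $F/\cM$, because $L_N(x+x'+xx')-L_N(x)-L_N(x')$
contains only monomials of degree at least $N$. For $N'\le N$ we have
$U_{N'}\subset U_N$ and $\ell_{N'}\equiv\ell_N\bmod\cM$ on $U_{N'}$.

\begin{defn}\label{admissible}
Let $\psi\in\cD_F$ and let $\chi$ be a unitary character of $T(F)$. The pair
$(\psi,\chi)$ is \emph{$N$-admissible} for $a$ if $\chi=\psi\circ\ell_N$ on
$U_N$.

Diagonalize $T$ over $\bar F$, and write $\alpha_{ij}$ for the entries of
$\alpha_i$. The parameter $a$ is \emph{$N$-reduced} if every nonzero
cocharacter $n=(n_{ij})$ of $T_{\bar F}$ with $|n_{ij}|\le N$ satisfies
\[
 \ord\sum_{i,j}n_{ij}\alpha_{ij}=-\max\{d_i: n_{ij}\ne0\text{ for some }j\}.
\]
\end{defn}

Both conditions become stronger as $N$ grows. The second is definable, since
extensions of $F$ of bounded degree are interpretable in $F$ together with
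their valuations. It is automatic if $T$ has dimension one and $p$ is large.

The \emph{depth} of a character of $F^\times$ is the least $d\ge0$ such that
it is trivial on $1+\cM^{d+1}$. Characters of depth $0$ are called
\emph{tame}. The next lemma shows that for split tori nothing is lost by
using reduced parameters.

\begin{lem}\label{basis}
Let $N\colon\GL_r(\ZZ)\to\ZZ_{\ge2}$ be any function. There are $M$ and a
finite set $\mathcal B\subset\GL_r(\ZZ)$ with the following property. For
$F\in\Loc_M$, $\psi\in\cD_F$ and unitary characters $\chi_1,\dots,\chi_r$ of
$F^\times$, there is $B\in\mathcal B$ such that those among the characters
$\chi'_j=\prod_i\chi_i^{B_{ji}}$ that are not tame form, with $\psi$, an
$N(B)$-admissible pair for an $N(B)$-reduced parameter.
\end{lem}

\begin{proof}
We first find $B$ such that
\begin{equation}\label{depths}
 \dep\prod_j(\chi'_j)^{n_j}=\max\{\dep\chi'_j:n_j\neq0\}
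 \quad\text{for }0<\max_j|n_j|\le N(B).
\end{equation}
If no $M$ and $\mathcal B$ achieve this, take an ultraproduct of
counterexamples with $M\to\infty$ and $\mathcal B$ exhausting $\GL_r(\ZZ)$.
Let $d(n)$ be the nonstandard depth of $\prod_i\chi_i^{n_i}$, for
$n\in\ZZ^r$. Then $d(n+n')\le\max(d(n),d(n'))$. Also $d(jn)=d(n)$ for integers
$j\ne0$, since $1+\cM$ is pro-$p$. So the sets $\{n:d(n)\le\delta\}$ form a
finite chain of saturated subgroups. A basis adapted to this chain satisfies
\eqref{depths} for all $n\neq0$, a contradiction.

Write $N=N(B)$ and assume $p>N$. Suppose $\chi'_j$ has depth $d_j>0$, and put
$e=\lfloor d_j/N\rfloor+1$. The map $1+x\mapsto L_N(x)$ is an isomorphism from
$(1+\cM^e)/(1+\cM^{d_j+1})$ to $\cM^e/\cM^{d_j+1}$. By additive duality there
is $\alpha_j$ with $\ord\alpha_j=-d_j$ and
$\chi'_j(1+x)=\psi(\alpha_jL_N(x))$ on $\cM^e$. Finally, let $n$ be supported
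on such indices $j$, and let $d>0$ be the right side of \eqref{depths}. On
$1+\cM^d$ the character $\prod_j(\chi'_j)^{n_j}$ is
$1+x\mapsto\psi(x\sum_j n_j\alpha_j)$. Hence \eqref{depths} says that $\alpha$
is $N$-reduced.
\end{proof}

\subsection*{Integration}

\begin{defn}
Let $X$ be definable over $\cA$. A \emph{ramified motivic exponential
function} on $X$ is a function
\begin{equation}\label{ram}
 H_{F,\psi,\chi}(x)=\sum_{y\in Y_x}c_{F,\psi}(x,y)\,\chi(h(x,y)),
\end{equation}
where $Y\subset X\times\RF^t$ is definable, $c\in\Cexp(Y)$, and
$h\colon Y\to T$ is definable. Here $T$ is the torus attached to the
parameter of $x$, and $\chi$ is a unitary character of $T(F)$. These functions
form a ring $\Cram(X)$.
\end{defn}

By (Q1), $H(x)$ can be written as $\sum_{j\le C}c_j\psi(g_j)\chi(h_j)$, where
$C$ depends only on $H$, and $c_j$, $g_j$, $h_j$ do not depend on $\psi$ or
$\chi$.

\begin{thm}[Stability under integration]\label{integration}
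Let $S$ be definable over $\cA$, let $V$ be a product of sorts, and let
$H\in\Cram(S\times V)$ be as in \eqref{ram}. There exist $I\in\Cram(S)$ and
integers $N$ and $M$ such that
\[
 I_{F,\psi,\chi}(s)=\int_{V_F}H_{F,\psi,\chi}(s,v)\,dv
\]
whenever $F\in\Loc_M$, the parameter of $s\in S_F$ is $N$-reduced, the pair
$(\psi,\chi)$ is $N$-admissible for it, and $\sum_y|c_{F,\psi}(s,v,y)|$ is
integrable in $v$.
\end{thm}

The integers $N$ and $M$ do not depend on the depths $d_i$, which may be much
larger than $p$. Tame characters need no separate theory. To insert a factor
$\lambda(\ac f)$, one keeps $y=\ac f$ as a parameter and sums against
$\lambda(y)$ afterwards.

\section{Transfer principles}

For a function $H$ on $X\times\RF^t$ and an arbitrary function
$\lambda\colon k^t\to\CC$, put $H^\lambda(x)=\sum_{y}\lambda(y)H(x,y)$. This
covers twists by tame characters as well as complex linear combinations.

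\begin{thm}[Transfer principle for bounds]\label{transfer}
Let $X$ be definable over $\cA$ and let
$\pi\colon X\to\RF^a\times\ZZ^b$ be definable. Let
$H\in\Cram(X\times\RF^t)$, $G\in\Ce(X\times\RF^t)$ and $N\ge2$. There are $M$
and $C$ such that the following holds for all $F,F'\in\Loc_M$ with the same
residue field $k$, all $\omega\in k^a\times\ZZ^b$ and all
$\lambda,\mu\colon k^t\to\CC$. If
\[
 |H^\lambda_{F,\psi,\chi}(x)|\le|G_F^\mu(x)|
\]
for all $x\in X_F$ with $\pi(x)=\omega$ and all $(\psi,\chi)$ that are
$N$-admissible at $x$, then
\[
 |H^\lambda_{F',\psi,\chi}(x)|\le C\,|G_{F'}^\mu(x)|
\]
for all $x\in X_{F'}$ with $\pi(x)=\omega$ and all $(\psi,\chi)$ that are
$N$-admissible at $x$.
\end{thm}

Taking $G=0$ gives the exact transfer of identities. The map $\pi$ can record
the depths, so the theorem applies to each depth separately, with the same $M$
and $C$. For $T$ trivial one recovers the transfer principles for bounds of
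\cite{CGH2}.

Here is a concrete consequence, in which no parameters appear. Let
$g,h_1,\dots,h_r\in\Omega[x_1,\dots,x_n]$. For $d\in\ZZ_{\ge0}^r$ and
$e\in\ZZ$ put
\[
 S_F(d,e)=\sup\Bigl|\int_{\{x\in\cO^n\,:\,h_i(x)\in\cO^\times\ \forall i\}}
 \psi(zg(x))\prod_{i=1}^r\chi_i(h_i(x))\,dx\Bigr|.
\]
The supremum is over $\psi\in\cD_F$, over $z$ with $\ord z=e$, and over
characters $\chi_i$ of $\cO^\times$ of depth $d_i$. For $F=\QQ_p$ these
integrals are the normalized complete mixed character sums modulo powers
of $p$.

\begin{cor}[Transfer principle for mixed character sums]\label{sums}
There are $M$ and $C$, depending only on $g$ and the $h_i$, such that
\[
 C^{-1}S_F(d,e)\le S_{F'}(d,e)\le C\,S_F(d,e)
\]
for all $F,F'\in\Loc_M$ with the same residue field, and all $d$ and $e$.
\end{cor}

\section{Proofs}

Theorem \ref{integration} is proved one variable at a time, using the
following dichotomy. Let $S$ be definable over $\cA$, and let $g$, $h$ and
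$\rho$ be definable functions on $S\times\VF$ with values in $\VF$, $T$ and
$\RF^a\times\ZZ^b$. Fix $s$ and omit it from the notation. Call $x$
\emph{$N$-oscillating} if there is $\kappa\ne0$ such that, for all
$z\in\kappa^{-1}\cO$,
\begin{equation}\label{osc}
\begin{gathered}
 \rho(x+z)=\rho(x),\qquad u:=h(x+z)/h(x)\in U_N,\\
 g(x+z)-g(x)+\ell_N(u)\equiv\kappa z\pmod{\cM}.
\end{gathered}
\end{equation}
This condition is definable, and it becomes weaker as $N$ grows. Since
$\ell_N$ is a homomorphism modulo $\cM$, the same $\kappa$ works at every
point of the ball $x+\kappa^{-1}\cO$. The last congruence determines
$\ord\kappa$. So these \emph{oscillation balls} partition the set of
$N$-oscillating points.

\begin{prop}\label{dichotomy}
There are $N$, $M$ and a definable family of finite sets $Z_s\subset T$, of
bounded size and depending only on the $\VF$-coordinates of $s$, with the
following property. If $F\in\Loc_M$ and the parameter of $s\in S_F$ is
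$N$-reduced, then each $x\in F$ either is $N$-oscillating or satisfies
$h(s,x)\in Z_s\,U_N$.
\end{prop}

The proof needs a lemma on valued fields. Let $(K,w)$ be henselian of residue
characteristic zero, and let $A$ be a relatively algebraically closed
subfield. Extend $w$ to $\bar K$. Call $y\in\bar K^\times$ \emph{generic} if
$w(y-b)\le w(y)$ for all $b\in\bar A$.

\begin{lem}\label{generic}
Let $y$ be generic, let $E$ be the algebraic closure of $A(y)$ in $\bar K$,
and let $D$ be the $\bar A$-derivation of $E$ with $Dy=y$.
\begin{enumerate}
\item We have $w(Df)\ge w(f)$ for all $f\in E$. For $f\notin\bar A$ there is
$b\in\bar A$ such that $f-b$ is generic and $w(Df)=w(f-b)$.
\item For $\zeta\in\bar K$ with $w(\zeta)>0$ there is an $\bar A$-embedding
$\sigma\colon E\to\bar K$ with $\sigma(y)=y(1+\zeta)$ and
\[
 w(\sigma f-f-\zeta Df)\ge w(Df)+2w(\zeta)\qquad(f\in E).
\]
If $y,\zeta\in K$, then $\sigma(E\cap K)\subset K$.
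\item There is a homomorphism $\gamma\colon E^\times\to\QQ$ with
$\gamma(y)=1$ and the following property. Let $G\in E$, $f_j\in E^\times$ and
$\beta_j\in\bar A$. Suppose that $\beta=\sum_j\gamma(f_j)\beta_j$ is nonzero
and $w(\beta)\le w(\beta_j)$ for all $j$. Then
\[
 w\Bigl(DG+\sum_j\beta_j\,Df_j/f_j\Bigr)\le w(\beta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We first choose a refinement $v$ of $w$ on $\bar K$ that agrees with $w$ on
$\bar A$ and has $v(y)\notin v(\bar A^\times)$. If
$w(y)\notin w(\bar A^\times)$, take $v=w$. Otherwise $w(y/b)=0$ for some
$b\in\bar A$, and by genericity the residue of $y/b$ is transcendental over
the residue field of $\bar A$. Compose $w$ with a valuation of the residue
field of $\bar K$ that is trivial on that of $\bar A$ and positive on the
residue of $y/b$. Any weak inequality between values of $v$ implies the same
inequality for $w$.

Let $E_0=\bar A(y^{1/n}:n\ge1)$. Monomials $by^\gamma$ with different
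exponents $\gamma\in\QQ$ have different values under $v$. So $E_0$ has
divisible value group and the same residue field as $\bar A$. The residue
characteristic is zero, so the henselization of $(E_0,v)$ is algebraically
closed, and therefore equals $E$. Thus every $f\in E^\times$ can be written
\[
 f=b\,y^{\gamma(f)}(1+m),\qquad b\in\bar A^\times,\ \gamma(f)\in\QQ,\ v(m)>0.
\]
This defines $\gamma$. Let $R_0\subset R$ be the valuation rings of $v$ on
$E_0$ and $E$. The monomials are eigenvectors of $D$ with rational
eigenvalues, so $D$ preserves $R_0$ and its maximal ideal. The ring $R$ is
ind-\'etale over $R_0$, and its maximal ideal is generated by that of $R_0$.
Hence $D$ also preserves $R$ and its maximal ideal, and
\begin{equation}\label{logder}
 v\bigl(Df/f-\gamma(f)\bigr)>0\qquad(f\in E^\times).
\end{equation}

(1) The first claim follows from \eqref{logder}. Let $f\notin\bar A$. If
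$\gamma(f-b)=0$ for all $b\in\bar A$, then $\gamma$ vanishes on
$\bar A(f)^\times$. It then vanishes on $E^\times$, because $E$ is algebraic
over $\bar A(f)$, and this contradicts $\gamma(y)=1$. So $\gamma(f-b)\ne0$ for
some $b$. Then $f-b$ is generic, and \eqref{logder} gives
\begin{equation}\label{exact}
 v(Df)=v(f-b)\notin v(\bar A^\times).
\end{equation}

(3) By \eqref{logder}, the sum $\sum_j\beta_jDf_j/f_j$ has value
$v(\beta)\in v(\bar A^\times)$. By \eqref{exact}, $DG$ is either zero or has a
value outside $v(\bar A^\times)$. The two therefore cannot cancel.

(2) Define $\sigma$ on $E_0$ by $y^\gamma\mapsto y^\gamma(1+\zeta)^\gamma$,
taking the root that is $w$-close to $1$. This map preserves $v$, so it
extends to the henselization $E$. The maps $\sigma$ and $1+\zeta D$ are ring
homomorphisms from $R$ to the valuation ring of $(\bar K,v)$ modulo $\zeta^2$.
They agree on $R_0$ and on the residue field. Since $R$ is ind-\'etale over
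$R_0$, they are equal. Each $f\in E^\times$ is a monomial times a unit of $R$,
so
\[
 w(\sigma f-f-\zeta Df)\ge w(f)+2w(\zeta).
\]
Applying this to $f-b$, with $b$ as in (1), gives the stated estimate. In
particular $w(\sigma f/f-1)>0$ for all $f\neq0$.

Now let $y,\zeta\in K$ and $\tau\in\operatorname{Gal}(\bar K/K)$. Since $K$ is
henselian, $\tau$ preserves $w$. So $\theta=\sigma^{-1}\tau^{-1}\sigma\tau$ is
an automorphism of $E$ over $\bar A(y)$ with $w(\theta f/f-1)>0$ for all
$f\ne0$. Given $f\in E$, subtract from it the mean of its finite
$\theta$-orbit. The result $f_0$ has an orbit with sum zero. If $f_0\neq0$,
all members of this orbit are $w$-close to $f_0$, which is impossible in
residue characteristic zero. So $\theta=1$. Thus $\sigma$ commutes with every
$\tau$, and maps $E\cap K$ into $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
\emph{Reduction to one model.}
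Let $P$ be a finite set of polynomials over $\Omega[[t]]$ in the
$\VF$-coordinates of $s$ and one more variable. Let $Z_s^P$ consist of the
points of $T$ all of whose entries are roots of members of $P$ that do not
vanish identically at $s$. We show that $Z_s=Z^P_s$ works for suitable $N$ and
$P$. The assertion only becomes weaker as $N$ and $P$ grow.

By compactness it is enough to treat one point $(s,x)$ in a model $K$ of the
sentences that hold in $\Loc_M$ for large $M$, where the parameter of $s$ is
$N$-reduced for every $N$. Such a $K$ is henselian of residue characteristic
zero. Let $A$ be the relative algebraic closure in $K$ of the field generated
by the constants and the $\VF$-coordinates of $s$. We must show that, for some
$N$, either $h(x)\in T(A)\,U_N$ or $x$ is $N$-oscillating.

From now on write $g$ and $h=(h_i)$ for the values at $x$. By (Q1) their
entries are algebraic over $A(x)$. Diagonalize the $T_i$ over $\bar A$, and
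write $h_{ij}$ and $\alpha_{ij}$ for the diagonal entries. Let $J$ be the set
of indices $i$ for which there are $b_i\in T_i(A)$ and $N$ with
\[
 N\nu(h_i/b_i-1)>d_i.
\]
Fix these $b_i$ and a common $N\geq2$. If $J$ contains every index, we are
done. Otherwise let $I$ be the complement of $J$, and number the indices so
that $1\in I$ and $d_1=\max_{i\in I}d_i$.

Let $\Delta$ be the largest convex subgroup of the value group of $\bar K$
that does not contain $d_1$. Let $w$ be the valuation $\ord$ modulo $\Delta$,
and let $\delta>0$ be the image of $d_1$. Then $w(\alpha_{ij})\ge-\delta$ for
$i\in I$. Moreover $w(f)>0$ holds exactly when $N'\ord f>d_1$ for some
positive integer $N'$. We apply Lemma \ref{generic} to $(K,w)$.

\emph{Some $h_{1j}$ is generic.}
Suppose not. Then every monomial in the $h_{1j}$ is $w$-close to an element of
$\bar A^\times$, in the sense that the quotient lies in $1+\{w>0\}$. Using a
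basis of the characters of $T_1$, we get $b\in T_1(\bar A)$ whose entries are
$w$-close to those of $h_1$. The conjugates $b^{(1)},\dots,b^{(m)}$ of $b$
over $K$ have the same property. The elements of $T_1(\bar A)$ that are
$w$-close to $1$ form a uniquely divisible group. So the mean
$b\,(\prod_l b^{(l)}/b)^{1/m}$ is well defined and Galois invariant. It lies
in $T_1(A)$ and is $w$-close to $h_1$. This contradicts $1\in I$.

Let $y_0$ be a generic entry of $h_1$. The algebraic closure $E$ of $A(y_0)$
is also that of $A(x)$. By Lemma \ref{generic}(1), $x-c$ is generic for some
$c\in\bar A$. Equivalently, $w(x-c)$ is maximal among all $c\in\bar A$.
Replacing $c$ by the mean of its conjugates over $K$, we may assume $c\in A$.
Put $y=x-c\in K$, and let $D_0$ and $D$ be the derivations attached to $y_0$
and $y$. Then $D=(Dy_0/y_0)D_0$. The factor $Dy_0/y_0$ and its inverse
$D_0y/y$ both have $w\ge0$ by Lemma \ref{generic}(1), so $w(Dy_0/y_0)=0$.

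\emph{The derivative of the phase is large.}
Put
\[
 G=g+\sum_{i\in J}\tr\bigl(\alpha_iL_N(h_i/b_i-1)\bigr),\qquad
 \Psi=DG+\sum_{i\in I}\tr\bigl(\alpha_i\,h_i^{-1}Dh_i\bigr).
\]
Both lie in $E\cap K$, and the last sum equals
$\sum_{i\in I,\,j}\alpha_{ij}Dh_{ij}/h_{ij}$. Let $\gamma$ be the homomorphism
of Lemma \ref{generic}(3) for $y_0$. The numbers $\gamma(h_{ij})$, $i\in I$,
form a rational cocharacter of $T$ whose first component is nonzero. The
parameter is reduced at every level, so
\[
 \ord\sum_{i\in I,\,j}\gamma(h_{ij})\alpha_{ij}=-d_1.
\]
Lemma \ref{generic}(3) applied with $D_0$, together with $w(Dy_0/y_0)=0$, now
gives
\begin{equation}\label{large}
 w(\Psi)\le-\delta.
\end{equation}
Since $w(\alpha_{ij}Dh_{ij}/h_{ij})\geq-\delta$ for $i\in I$, we also get
$w(DG)\ge w(\Psi)$.

\emph{The point $x$ oscillates.}
We check \eqref{osc} with $\kappa=\Psi/y$. Let $z\in K$ with $\kappa z\in\cO$,
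and put $\zeta=z/y$. By \eqref{large},
\[
 w(\zeta)\ge-w(\Psi)\ge\delta>0.
\]
Take $\sigma$ as in Lemma \ref{generic}(2), so that $\sigma(x)=x+z$. It maps
$E\cap K$ into $K$ and fixes $A$. It preserves $\ord$ and $\ac$, because
$w(\sigma f/f-1)>0$. By quantifier elimination,
\[
 \rho(x+z)=\rho(x),\qquad g(x+z)=\sigma g,\qquad h(x+z)=\sigma h.
\]
Put $u_i=\sigma h_i/h_i$.

Let $i\in J$. The eigenvalues of $\sigma h_i/b_i-1$ have the same valuations
as those of $h_i/b_i-1$. Hence $N\nu(u_i-1)>d_i$. The homomorphism property of
the truncated logarithm gives
\[
 \sigma g-g+\sum_{i\in J}\tr\bigl(\alpha_iL_N(u_i-1)\bigr)
 \equiv\sigma G-G\pmod{\cM}.
\]
Moreover $\sigma G-G\equiv\zeta DG\pmod\cM$, since the difference has
$w\ge w(\Psi)+2w(\zeta)\geq w(\zeta)>0$.

Let $i\in I$. The eigenvalues of $u_i$ are $1+\zeta Dh_{ij}/h_{ij}$, up to
terms with $w\ge2w(\zeta)$. As $2w(\zeta)>\delta$, we get $2\nu(u_i-1)>d_i$
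and
\[
 \tr\bigl(\alpha_iL_N(u_i-1)\bigr)\equiv
 \zeta\tr\bigl(\alpha_ih_i^{-1}Dh_i\bigr)\pmod\cM.
\]
So $u\in U_N$, and adding the congruences gives
$\sigma g-g+\ell_N(u)\equiv\zeta\Psi=\kappa z\pmod\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integration}]
Treat the variables $y$ in \eqref{ram} as integration variables, and extend
$c$ by $0$ and $h$ by $1$. We may then assume $H=c\cdot\chi(h)$, with
$c\in\Cexp(S\times V)$ integrable over $V$.

First let $V=\VF$. Write $c=\sum_{y\in k^t}c'(s,x,y)\psi(g(s,x,y))$ with
$c'\in\Ce$. By (Q2), $c'$ factors through a definable map $\rho$ to
$\RF^a\times\ZZ^b$. Apply Proposition \ref{dichotomy} to $g$, $h$ and $\rho$,
with $(s,y)$ in the role of $s$. The set $Z_s$ does not depend on $y$. Put
\[
 X_s=\{x:h(s,x)\in Z_sU_N\}.
\]

We claim that $F\setminus X_s$ contributes nothing to the integral. Each
$x\notin X_s$ has an oscillation ball $B(x,y)$ for every $y\in k^t$. This ball
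avoids $X_s$, since on it $h$ stays in one coset of $U_N$. By \eqref{osc} and
admissibility, the term $c'\psi(g)\chi(h)$ indexed by $y$ equals a constant
times $\psi(\kappa z)$ on $B(x,y)$, so its integral there is zero. Let $B(x)$
be the largest of the finitely many balls $B(x,y)$. The balls $B(x)$ partition
$F\setminus X_s$. For each $y$, the compact set $B(x)$ is a finite disjoint
union of oscillation balls for $y$. So $H$ has integral zero on each $B(x)$.
The claim follows because $H$ is integrable.

For $x\in X_s$, let $b_1,\dots,b_m$ be the elements of $Z_s\cap h(s,x)U_N$.
Let
\[
 b(s,x)=b_1\Bigl(\prod_l b_l/b_1\Bigr)^{1/m}
\]
be their mean. The root is taken in the pro-$p$ group $U_N$, which is possible
since $m$ is bounded and $p$ is large. The function $b$ is definable, and for
fixed $s$ it takes boundedly many values. By (Q1) we can list these values
without repetition as $b_{s,y}$, with $y$ in a definable family
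$Y_s\subset k^{t'}$. On $X_s$ we have $\chi(h)=\chi(b)\psi(\ell_N(h/b))$.
Therefore
\[
 \int_F H\,dx=\sum_{y\in Y_s}\chi(b_{s,y})
 \int_{\{x\in X_s\,:\,b(s,x)=b_{s,y}\}}c\cdot\psi\bigl(\ell_N(h/b)\bigr)\,dx.
\]
By Theorem \ref{known}, the inner integral is given by some
$c_1(s,y)\in\Cexp(Y)$. This proves the case $V=\VF$. We also have
\[
 \sum_y|c_1(s,y)|\le\int_F|c|\,dx,
\]
so the integrability hypothesis is preserved for further integrations.

By Fubini's theorem we can now remove the $\VF$-variables of $V$ one at a
time, taking the largest of the levels $N$ that occur. When only $\RF$- and
$\ZZ$-variables remain, $h$ takes boundedly many values for fixed $s$, by
(Q1). We list them by residue field variables, and sum the coefficient of each
value using Theorem \ref{known}.
\end{proof}

For the transfer principle we compare the maximum over admissible pairs with
the mean square. The next proposition generalizes the reduction from $\Cexp$
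to $\Ce$ in \cite[\S4]{CGH2}.

\begin{prop}\label{meansquare}
Let $H\in\Cram(X\times\RF^t)$ and $N\ge2$. There are
$Q\in\Ce(X\times\RF^{2t})$, $C$ and $M$ such that, for all $F\in\Loc_M$,
$x\in X_F$ and $\lambda\colon k^t\to\CC$, the number
\[
 Q^{[\lambda]}(x)=\sum_{y,y'}\lambda(y)\overline{\lambda(y')}\,Q(x,y,y')
\]
is real and satisfies
\[
 Q^{[\lambda]}(x)\le\max_{(\psi,\chi)}|H^\lambda_{F,\psi,\chi}(x)|^2
 \le C\,Q^{[\lambda]}(x).
\]
The maximum is over the pairs that are $N$-admissible at $x$.
\end{prop}

\begin{proof}
View $\Theta=(\psi,\chi)$ as a character of the group $F\times T(F)$, written
multiplicatively. Consider the open subgroup
\[
 \Gamma=\{(z,u):u\in U_N,\ z+\ell_N(u)\in\cO\}
\]
and its character $\theta(z,u)=\psi_0(z+\ell_N(u))$. A character $\Theta$ is an
$N$-admissible pair exactly when it extends $\theta$. So the admissible pairs
form a coset of the compact dual of $(F\times T(F))/\Gamma$. Extend $\theta$
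by zero outside $\Gamma$. Then the mean of $\Theta(\varphi)$ over this coset
is $\theta(\varphi)$, for every $\varphi\in F\times T(F)$.

Write $H(x,y)=\sum_vc(x,y,v)\,\Theta(\varphi(x,y,v))$, with $v$ running over
residue field variables, $c\in\Ce$ and $\varphi$ definable. Put
\[
 Q(x,y,y')=\sum_{v,v'}c(x,y,v)\,\overline{c(x,y',v')}\;
 \theta\bigl(\varphi(x,y,v)/\varphi(x,y',v')\bigr).
\]
The group $\Gamma$ is definable, and on it $\theta$ is $\psi_0$ of a definable
function. So $Q\in\Ce$. By construction $Q^{[\lambda]}(x)$ is the mean of
$|H^\lambda(x)|^2$, which gives the first inequality.

By (Q1), $\varphi$ takes at most $C$ values for fixed $x$. Grouping them
modulo $\Gamma$ gives $H^\lambda(x)=\sum_{j\le C}c_j\Theta(\varphi_j)$, where
the $\varphi_j$ are distinct modulo $\Gamma$ and the $c_j$ do not depend on
$\Theta$. Then $Q^{[\lambda]}(x)=\sum_j|c_j|^2$, and the second inequality is
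Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Take $Q$ and $C$ from Proposition \ref{meansquare}. Take $\rho$ as in (Q2) for
$Q$ and $G$, and include $\pi$ among its components. Let $x'\in X_{F'}$ with
$\pi(x')=\omega$, and choose $x\in X_F$ with $\rho(x)=\rho(x')$. For every
$N$-admissible pair at $x'$,
\[
 |H^\lambda_{F',\psi,\chi}(x')|^2\le C\,Q_{F'}^{[\lambda]}(x')
 =C\,Q_F^{[\lambda]}(x)\le C\,|G^\mu_F(x)|^2=C\,|G_{F'}^\mu(x')|^2.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{sums}]
Extend the characters to $F^\times$, which does not affect the integrals. For
$B\in\GL_r(\ZZ)$ put $h'_j=\prod_ih_i^{(B^{-1})_{ij}}$. With $\chi'_j$ as in
Lemma \ref{basis}, we have $\prod_i\chi_i(h_i)=\prod_j\chi'_j(h'_j)$.

For each $W\subset\{1,\dots,r\}$, apply Theorem \ref{integration} with
$T=\mathbb G_m^W$ to the integral of
\[
 \psi(zg)\prod_{j\in W}\chi'_j(h'_j)
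\]
over the part of the domain where $\ac\,h'_j=y_j$ for all $j\notin W$. This
gives a function $H_{B,W}(\alpha,z,y)$ in $\Cram$. Let $N(B)$ exceed the
levels needed for all $W$, and also the absolute values of the entries of
$B^{-1}$. Lemma \ref{basis} then provides a finite set $\mathcal B$.

Consider one of the integrals defining $S_{F'}(d,e)$. Choose $B\in\mathcal B$
as in Lemma \ref{basis}, and let $W$ index the $\chi'_j$ that are not tame.
The integral equals $H_{B,W}^\lambda(\alpha,z)$ for an $N(B)$-reduced
$\alpha$, where $\lambda(y)=\prod_{j\notin W}\chi'_j(y_j)$, extended by zero.

Let $X$ be the set of $(\alpha,z)$ with $\alpha$ being $N(B)$-reduced and
$z\ne0$, and let $\pi=(\ord\alpha,\ord z)$. Over $F$, take any point with the
same value of $\pi$, any $N(B)$-admissible pair at that point, and the same
tame characters. Changing basis back by $B^{-1}$ gives characters that again
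have depths $d_1,\dots,d_r$, because $\alpha$ is $N(B)$-reduced. So
$|H^\lambda_{B,W}|\le S_F(d,e)$ on this fiber of $\pi$ over $F$.

Now apply Theorem \ref{transfer} with $G=1$ and with $\mu$ of total sum
$S_F(d,e)$. It bounds the given integral over $F'$ by $C\,S_F(d,e)$. There are
finitely many pairs $(B,W)$, so one $C$ and one $M$ serve for all of them. The
other inequality follows by symmetry.
\end{proof}

\end{document}
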